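\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TB}{\mathbb{TB}}
\newcommand{\THa}{\mathbb{TH}}
\newcommand{\TD}{\mathbb{TD}}
\newcommand{\TDhalf}{\mathbb{TD}^{\frac12\text{-geo}}}
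\newcommand{\tbg}{\mathrm{T}\text{-}\mathrm{BG}}
\newcommand{\hbg}{\mathrm{H}\text{-}\mathrm{BG}}
\newcommand{\dcorr}{\mathrm{D}\text{-}\mathrm{Corr}}
\newcommand{\lw}[2]{{}^{#1}{#2}}

\title{Higher geometry for the T-duals of arbitrary torus backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikolaus and Waldorf proved that a principal torus bundle with a fibrewise trivial gerbe is the left leg of a unique half-geometric T-duality correspondence. We remove the condition on the gerbe. For every class in $\HH^3(\T^n,\Z)$ we construct a finite-dimensional strict Lie 2-group, in which the doubled torus is replaced by a nilpotent group. Every T-background is the left leg of a unique bundle for one of these 2-groups. This includes backgrounds with monodromy, and backgrounds over orbifolds and other proper Lie groupoids. We also show that the dimension of the nilpotent group is minimal, and that a doubled torus cannot work beyond the fibrewise trivial case.
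\end{abstract}

\tableofcontents

\section{Introduction}

Topological T-duality deals with pairs $(E,\G)$, called T-backgrounds, in which $E\to X$ is a bundle of $n$-tori and $\G$ is a bundle gerbe on its total space. For a principal bundle $E$, the existence of T-duals depends on the position of the Dixmier-Douady class of $\G$ in the Serre filtration $F_3\subseteq F_2\subseteq F_1\subseteq F_0=\HH^3(E,\Z)$. By a theorem of Bunke, Rumpf and Schick \cite{BRS}, a T-dual exists exactly when the class lies in $F_2$. Beyond this range, operator algebras provide non-commutative duals for $F_1$ \cite{MR} and non-associative ones for $F_0$ \cite{BHM}.

Nikolaus and Waldorf \cite{NW} treated the $F_1$ case within higher geometry. An $F_1$ background has T-duals locally on $X$, and they glue these to a \emph{half-geometric T-duality correspondence}, which is a bundle for a Lie 2-group $\TDhalf$. Their main theorem says that taking the left leg is a bijection from isomorphism classes of such correspondences to isomorphism classes of $F_1$ backgrounds.

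This framework has since been extended in several directions. Waldorf determined the automorphisms of the T-duality 2-group \cite{Wa1} and incorporated metrics and connections \cite{Wa2}. Kim and Saemann \cite{KS} added adjusted connections, affine torus bundles and scalar fluxes. They point out that general $R$-spaces, whose fibres may be nilmanifolds, lie outside their construction. Tellez-Dominguez \cite{Te} proved an analogue of the theorem of \cite{NW} for 2-gerbes, again under an $F_1$ condition. To our knowledge, no such theorem was available when the class $h\in\HH^3(\T^n,\Z)$ of the gerbe on the fibres is non-zero. This is the case associated with $R$-flux. Here there are no T-duals even over a point, so there is nothing to glue.

Our starting point is another description of half-geometric correspondences. They turn out to be the same as $F_1$ backgrounds with a connection along the fibres whose curvature is constant on each fibre, provided that morphisms are also allowed to have constant curvature. We call such backgrounds \emph{harmonic}. This notion makes sense for every $h$, and its symmetries are finite-dimensional. We work with two 2-groups:
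\begin{itemize}
\item An infinite-dimensional strict 2-group $\TB_h$, which represents all T-backgrounds with fibre class $h$ (Proposition \ref{prop:rep}).
\item A finite-dimensional strict Lie 2-group $\TD_h$, which represents the harmonic ones (Proposition \ref{prop:TDrep}). It has $\pi_1=\U$, and $\pi_0$ is a $2n$-dimensional Lie group with Lie algebra $\R^n\oplus(\R^n)^*$ and bracket $[v,w]=h(v,w,\cdot)$. For $h=0$ and principal torus bundles it is equivalent to $\TDhalf$ (Proposition \ref{prop:compare}).
\end{itemize}
We call $\TD_h$-bundles \emph{doubled T-duality correspondences}. Their left legs are induced by a strict homomorphism $\TD_h\to\TB_h$.

Our main result, Theorem \ref{th:main}, is that \emph{every T-background is the left leg of a doubled T-duality correspondence, unique up to isomorphism}. There is no filtration condition. The torus bundle may be affine, as in \cite{Ba}. The base may be any proper Lie groupoid, which covers orbifolds and torus actions with fixed points. Moreover, every isomorphism of left legs lifts, and the lifts form an affine space. The theorem of \cite{NW} is a special case and receives an independent proof.

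The single correspondence of a background yields all its geometric and half-geometric duals along subtori (Proposition \ref{prop:pol}). We also disprove the obvious strengthenings of the main result. For $h\neq0$ the doubled torus cannot be kept, and the dimension $2n$ cannot be lowered (Proposition \ref{prop:min}). Without properness of the base, both existence and uniqueness fail (Proposition \ref{prop:nonproper}). As in \cite{NW}, the results are topological. We do not equip correspondences with connections, and we do not construct a twisted K-theory of the non-geometric side.

Several ingredients have predecessors. The above Lie algebra and its nilmanifold, the \emph{doubled twisted torus}, come from flux compactifications \cite{HR,DPST}. Belov, Hull and Minasian \cite{BeHM} obtain doubled spaces from gerbe connections with invariant curvature. The closest precursor of our method is the work of Bunke and Nikolaus \cite{BN}. They use connections to reduce the band of a gerbe to fibrewise constant functions, and they work over proper stacks by averaging. Such reductions exist exactly in the $F_1$ case. Cocycles of Appell-Humbert type for gerbes on tori, and the symmetries of such gerbes, are studied by Ben-Bassat \cite{BB1,BB2} in the holomorphic setting and by Bunk, M\"uller and Szabo \cite{BMS} in the smooth one.

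Section \ref{sec:bg} introduces harmonic T-backgrounds and the 2-group $\TB_h$. Section \ref{sec:TD} constructs $\TD_h$ and computes its invariants. Section \ref{sec:main} contains the main theorem, its proof, and the results on polarizations and optimality. The comparison with $\TDhalf$ is carried out in Appendix \ref{app}.

\section{Higher geometry for T-backgrounds of arbitrary type}
\label{sec:bg}

We write $\U=\R/\Z$ additively, and put $\T^n=\R^n/\Z^n$ and $\hat\T^n=\mathrm{Hom}(\Z^n,\U)$. Let $\Alt^k$ be the space of alternating $k$-forms on $\R^n$, and let $\Alt^k_\Z=\HH^k(\T^n,\Z)$ be the lattice of integral ones. Thus $\Alt^2_\Z=\so(n,\Z)$. Insertion of $v$ into the first argument is denoted by $\iota_v$.

Throughout, we fix a subgroup $M\subseteq\mathrm{GL}(n,\Z)$ of permitted monodromies. We put $K=\R^n\rtimes M$ and $\bar K=\T^n\rtimes M$, and always write $g\in K$ as $g(x)=ux+v$.

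A crossed module $\Gamma=(G,H,t,\triangleright)$ has an associated presheaf of bigroupoids $\underline{B\Gamma}$. It has one object, its 1-morphisms are the smooth maps $\gamma$ to $G$, and its 2-morphisms $\gamma\Rightarrow t(\eta)\gamma$ are the smooth maps $\eta$ to $H$. As in \cite[\S A.3]{NW}, $\Gamma$ \emph{represents} the 2-stackification $\underline{B\Gamma}^+$, and $\HH^1(X,\Gamma)$ is the set of isomorphism classes in $\underline{B\Gamma}^+(X)$.

\subsection{T-backgrounds as 2-stacks}
\label{sec:stacks}

\begin{definition}
A \emph{T-background} over a smooth manifold $X$ is a pair $(E,\G)$, where $E\to X$ is a fibre bundle with fibre $\T^n$ and structure group $\bar K$, and $\G$ is a $\U$-bundle gerbe over $E$. A \emph{1-morphism} $(E,\G)\to(E',\G')$ consists of a bundle isomorphism $\psi:E\to E'$ and a gerbe isomorphism $\G\to\psi^*\G'$. The \emph{2-morphisms} are the gerbe 2-morphisms between 1-morphisms with the same $\psi$.
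\end{definition}

For $M=1$ this is the definition of \cite[\S2.1]{NW}, and for $M=\mathrm{GL}(n,\Z)$ it admits all affine torus bundles. Fibre bundles and bundle gerbes satisfy descent, so T-backgrounds form a 2-stack $\tbg$.

The class of $\G|_{E_x}$ is an element $h\in\Alt^3_\Z$, well-defined up to $M$ and locally constant in $x$. We call it the \emph{type}, and write $\tbg_h$ for the 2-stack of T-backgrounds of type $h$. The $F_1$ condition says that the type is $0$.

A 2-stack $\mathcal F$ can be evaluated on a Lie groupoid $\X$ \cite{NS}. Let $X_p$ be the manifold of $p$ composable arrows. An object of $\mathcal F(\X)$ consists of an object $P$ over $X_0$, a 1-morphism $\mathcal A_\phi:P_{\src\phi}\to P_{\tgt\phi}$ over $X_1$, and a 2-morphism
\[
\mu_{\phi_1,\phi_2}:\mathcal A_{\phi_1}\circ\mathcal A_{\phi_2}\Rightarrow\mathcal A_{\phi_1\phi_2}
\]
over $X_2$ that is associative over $X_3$. A 1-morphism consists of a 1-morphism $\mathcal B:P\to P'$ over $X_0$ and a 2-morphism $\epsilon_\phi:\mathcal A'_\phi\circ\mathcal B\Rightarrow\mathcal B\circ\mathcal A_\phi$ over $X_1$ that is compatible with $\mu$ and $\mu'$. A 2-morphism is a 2-morphism over $X_0$ compatible with the $\epsilon$'s.

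The groupoid is \emph{proper} if $(\src,\tgt):X_1\to X_0\times X_0$ is a proper map. Manifolds and orbifolds are examples. If $\T^n$ acts smoothly on a manifold $E$, not necessarily freely, then $E$ is a principal torus bundle over the proper groupoid $E/\!\!/\T^n$. In this way every gerbe on $E$ is a T-background.

\subsection{Harmonic T-backgrounds}

A \emph{vertical form} is a smooth family of differential forms on the fibres over $X$, and $d$ denotes the fibrewise derivative. A \emph{vertical connection} on a gerbe over $E$, or on a 1-morphism, is defined like an ordinary connection, but with vertical forms. For 1-morphisms we impose no condition involving the curvings. To fix signs, we list the local data for an open cover of $E$, with \v Cech coboundary $\delta$.
\begin{enumerate}[(V1)]
\item A gerbe with vertical connection is a triple $(c,\alpha,\beta)$ with $\delta c=0$, $\delta\alpha=dc$ and $\delta\beta=d\alpha$. Its \emph{curvature} is the 3-form $d\beta$, which represents the Dixmier-Douady class on each fibre.
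\item A 1-morphism $(c,\alpha,\beta)\to(c',\alpha',\beta')$ with vertical connection is a pair $(f,A)$ with $c-c'=\delta f$ and $\alpha-\alpha'=df+\delta A$. Its \emph{curvature} is the 2-form $R=dA+\beta'-\beta$.
\item A 2-morphism between the underlying 1-morphisms of $(f,A)$ and $(f',A')$ is a cochain $\sigma$ with $f'=f-\delta\sigma$. Its \emph{defect} is the 1-form $\omega=A'-A-d\sigma$, which satisfies $d\omega=R'-R$. The 2-morphism is \emph{parallel} if $\omega=0$.
\end{enumerate}
The forms $d\beta$, $R$ and $\omega$ are global. For morphisms that cover a bundle isomorphism $E\to E'$, we transport everything to $E'$. With this convention, curvatures of 1-morphisms and defects of 2-morphisms add under all compositions. Sheaves of vertical forms are fine. Hence every gerbe has a vertical connection, and the vertical connections on a given 1-morphism form an affine space over the vertical 1-forms.

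We call a vertical form on $E$ \emph{constant} if it has constant coefficients on each fibre. This notion is invariant under $\bar K$, and constant forms are the sections of a vector bundle over $X$.

\begin{definition}
A vertical connection, on a gerbe or on a 1-morphism, is \emph{harmonic} if its curvature is constant. The bigroupoid $\hbg(X)$ of \emph{harmonic T-backgrounds} consists of T-backgrounds with harmonic connection, 1-morphisms with harmonic connection, and parallel 2-morphisms.
\end{definition}

\begin{lemma}
\label{lem:harm}
\leavevmode
\begin{enumerate}[(a)]
\item Every T-background over a manifold admits a harmonic connection.
\item Every 1-morphism between the underlying T-backgrounds of two harmonic ones admits a harmonic connection. These connections form an affine space over the closed vertical 1-forms.
\item The defect of a 2-morphism between 1-morphisms with harmonic connection is closed.
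\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts. First, a constant form that is exact vanishes, because its coefficients are its periods.

Second, for every closed vertical form $\kappa$ of positive degree there is a vertical form $\varrho$ such that $\kappa-d\varrho$ is constant. In a bundle chart we take $\varrho=d^*\mathsf G\kappa$, where $\mathsf G$ is the Green operator of the standard flat torus. It depends smoothly on the base point, since $d^*\mathsf G$ is a continuous operator on smooth forms. A partition of unity on $X$ patches these local solutions, because $d$ is $C^\infty(X)$-linear.

For (a), choose any vertical connection, apply the second fact to its curvature, and replace $\beta$ by $\beta-\varrho$.

For (b), choose any vertical connection. The form $dR=d\beta'-d\beta$ is constant and exact, so $R$ is closed. Apply the second fact to $R$ and replace $A$ by $A-\varrho$. Adding a further form $\nu$ preserves harmonicity if and only if $d\nu$ is constant, that is, if and only if $d\nu=0$.

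In (c), the form $d\omega=R'-R$ is constant and exact.
\end{proof}

\begin{proposition}
The presheaf $\hbg$ is a 2-stack.
\end{proposition}

\begin{proof}
The 1-morphisms and 2-morphisms are given by local data on $E$, and constancy of the curvature is a local condition on $X$. So they glue.

Consider descent data for objects with respect to an open cover of $X$. The torus bundles glue to a bundle $E$. The curvatures $R_{ij}$ of the gluing 1-morphisms form a \v Cech cocycle in the vector bundle of constant 2-forms, so $R_{ij}=R_j-R_i$ with constant forms $R_i$. Subtracting $R_i$ from the $i$-th curving gives isomorphic descent data in which all $R_{ij}$ vanish. These are descent data on $E$ in the ordinary sense, for gerbes with vertical connection. Hence they glue, and the resulting curvature is constant.
\end{proof}

We write $\hbg_h$ for the 2-stack of harmonic T-backgrounds of type $h$.

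\subsection{2-groups that represent T-backgrounds of type $h$}
\label{sec:TB}

The group $K$ acts on functions and forms on $\R^n$ by $\lw g\kappa=(g^{-1})^*\kappa$. In particular, $\lw m\tau(x)=\tau(x-m)$ for $m\in\Z^n$. We use normalized group cochains of $\Z^n$ with values in these modules, with
\[
\delta\tau(m)=\lw m\tau-\tau,\qquad \delta f(m,m')=\lw mf(m')-f(m+m')+f(m),
\]
and so on. This is the \v Cech complex of the covering $\R^n\to\T^n$. The group $K$ acts on cochains by $(\lw g\kappa)(m_1,\dots)=\lw g{(\kappa(u^{-1}m_1,\dots))}$, and the action commutes with $d$ and $\delta$.

Fix $h\in\Alt^3_\Z$. Put $\tilde h(x,y,z)=\sum_{i<j<k}h_{ijk}x_iy_jz_k$, and define
\[
6s(m,m')=3\tilde h(m,m',m')+2\tilde h(m,m',m)-2\tilde h(m,m,m')+\tilde h(m',m',m)-\tilde h(m',m,m').
\]
Expanding by trilinearity gives $\delta s=\tilde h-\frac16h$. From now on we regard $s$ as $\U$-valued, so that $\delta s=-\frac16h$. With $x$ denoting the point of $\R^n$, we set
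\begin{equation}
\label{eq:model}
c(m,m')=s(m,m')-\tfrac16h(m,m',x),\qquad \alpha(m)=-\tfrac16h(m,x,\cdot),\qquad \beta=\tfrac13h(x,\cdot,\cdot).
\end{equation}
Then
\[
\delta c=\delta s+\tfrac16h=0,\qquad \delta\alpha=dc=-\tfrac16h(m,m',\cdot),\qquad \delta\beta=d\alpha=-\tfrac13\iota_mh,\qquad d\beta=h.
\]
Thus \eqref{eq:model} defines a gerbe $\G_h$ on $\T^n$ of class $h$, with a harmonic connection.

We view $\G_h$ as a Lie groupoid. Its objects are the points of $\R^n$, its arrows are the triples $(x,m,z):x-m\to x$ with $z\in\U$, and
\[
(x,m,z)\circ(x-m,m',z')=(x,m+m',z+z'+c(m,m')(x)).
\]
The connection form on the arrows is $\theta=dz+\alpha(m)$.

Let $H$ be the group of bisections $x\mapsto(x,m,\tau(x))$. It consists of pairs $(\tau,m)\in C^\infty(\R^n,\U)\times\Z^n$, with product
\[
(\tau,m)(\tau',m')=(\tau+\lw m\tau'+c(m,m'),\,m+m').
\]
Let $G$ be the group of $\U$-equivariant automorphisms of $\G_h$ whose object map $g$ lies in $K$. They have the form $(x,m,z)\mapsto(gx,um,z+f(um)(gx))$, where $f$ is a 1-cochain with
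\begin{equation}
\label{eq:f}
\lw gc-c=\delta f.
\end{equation}
Their product is $(f,g)(f',g')=(f+\lw gf',gg')$. Automorphisms act on bisections, and bisections define automorphisms by conjugation. Explicitly,
\begin{align*}
(f,g)\triangleright(\tau,m)&=(\lw g\tau+f(um),\,um),\\
t(\tau,m)&=(f_{\tau,m},m),\qquad f_{\tau,m}(l)=\tau-\lw l\tau+c(m,l)-c(l,m).
\end{align*}
As for any Lie groupoid, this is a crossed module. We denote it by $\TB_h=(G,H,t,\triangleright)$.

Next we include connections. Let $\tilde G$ consist of the triples $(A,f,g)$ with $(f,g)\in G$ and $A\in\Omega^1(\R^n)$ such that
\begin{equation}
\label{eq:A}
\lw g\alpha-\alpha=df+\delta A,\qquad\text{and}\qquad R:=dA+\beta-\lw g\beta\ \text{ is constant.}
\end{equation}
The product has 1-form $A+\lw gA'$ and curvature $R+\lw gR'$. Since $0=dR=h-\lw uh$, the linear part of an element of $\tilde G$ fixes $h$.

The map $\rho(\tau,m)=(d\tau+\alpha(m),m)$ is a homomorphism $H\to\Omega^1(\R^n)\rtimes K$, because $\delta\alpha=dc$. The first condition in \eqref{eq:A} says precisely that
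\[
\rho((f,g)\triangleright\eta)=(A,g)\,\rho(\eta)\,(A,g)^{-1}\qquad\text{for all }\eta\in H.
\]
Hence $t$ lifts to the homomorphism $t(\tau,m)=(d\tau+\alpha(m),f_{\tau,m},m)$ into $\tilde G$, whose values have $R=0$. We obtain a crossed module $\THa_h=(\tilde G,H,t,\triangleright)$.

A map from a manifold $U$ to one of these groups is called smooth if its component in $K$ is smooth and all its functions and forms are smooth on $U\times\R^n$.

\begin{proposition}
\label{prop:rep}
$\TB_h$ represents $\tbg_h$, and $\THa_h$ represents $\hbg_h$. The homomorphism that omits $A$ represents the 2-functor that forgets the connections.
\end{proposition}

\begin{proof}
We use the standard description of gerbe isomorphisms as $\U$-equivariant bibundles between the associated Lie groupoids \cite{BX,NW13}. A functor $\gamma$ with object map $g$ defines the bibundle $Q_\gamma=\{(x,q):\src(q)=gx\}$. This construction is compatible with composition, and identifies natural transformations with bibundle isomorphisms. A bibundle is isomorphic to some $Q_\gamma$ with object map $g$ if and only if it has a section over the graph of $g$.

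By construction, $\underline{B\TB_h}(U)$ consists of $U$-families of such functors and natural transformations. We get a 2-functor $\underline{B\TB_h}(U)\to\tbg_h(U)$, natural in $U$, which sends the object to $(U\times\T^n,\G_h)$ and is bijective on 2-morphisms.

Let $U$ be contractible. Every automorphism of $U\times\T^n$ lifts to a map $g:U\to K$. Its graph is the contractible manifold $U\times\R^n$, over which every $\U$-bundle has a section. So the 2-functor is essentially surjective on 1-morphisms. It is also essentially surjective on objects, since torus bundles over $U$ are trivial and $\HH^3(U\times\T^n,\Z)=\Alt^3_\Z$. This proves the first claim.

A vertical connection on $Q_\gamma$ that is compatible with the left action has the form $\theta+\src^*A$, where $A$ is its pullback to the identity arrows. It is compatible with the right action if and only if $\theta-\gamma_*\theta=\tgt^*A-\src^*A$. As $\gamma_*\theta=dz-df+\lw g\alpha$, this is the first condition in \eqref{eq:A}. The curvature in the sense of (V2) is $R$, and composition produces $A+\lw gA'$. The bibundle isomorphism defined by $(\tau,m)$ is parallel if and only if $A'=d\tau+\alpha(m)+\lw mA$.

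We therefore obtain a 2-functor $\underline{B\THa_h}(U)\to\hbg_h(U)$ lifting the previous one. It is bijective on 2-morphisms and, for contractible $U$, essentially surjective on 1-morphisms. By Lemma \ref{lem:harm}(b) it is then also essentially surjective on objects.
\end{proof}

\section{Higher geometry for doubled T-duality}
\label{sec:TD}

\subsection{A finite-dimensional 2-group}

Let $\mathcal K$ be the $K$-invariant space of 1-forms $\xi+\frac12b(x,\cdot)$ with $\xi\in(\R^n)^*$ and $b\in\Alt^2$. The derivative of such a form is $b$. Note that $\alpha(m)\in\mathcal K$, and that $c(m,m')$ is an affine function.

\begin{definition}
The \emph{doubled T-duality 2-group} $\TD_h=(G_D,H_D,t,\triangleright)$ is the sub-crossed module of $\THa_h$ given by
\[
G_D=\{(A,f,g)\in\tilde G: A\in\mathcal K\},\qquad H_D=\{(\tau,m)\in H:\tau\text{ is affine}\}.
\]
\end{definition}

The next lemma shows that each $f(m)$ is affine, so that $G_D$ does preserve $H_D$.

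\begin{lemma}
\label{lem:param}
The elements of $G_D$ correspond bijectively to the tuples $(u,B,v,\xi,\chi)$ with $u\in M$ fixing $h$, $B\in\Alt^2$, $v\in\R^n$, $\xi\in(\R^n)^*$, and $\chi:\Z^n\to\U$ satisfying
\begin{equation}
\label{eq:chi}
\delta\chi=\lw us-s-\tfrac12B.
\end{equation}
The correspondence is given by $g(x)=ux+v$ and
\begin{equation}
\label{eq:param}
A=\xi+(\tfrac12B+\tfrac13\iota_vh)(x,\cdot),\qquad f(m)=\chi(m)+(\tfrac12B+\tfrac16\iota_vh)(m,x).
\end{equation}
The curvature is $R=B+\iota_vh$. Moreover, $\TD_h$ is a crossed module of Lie groups, with $\dim G_D=3n$ and $\dim H_D=n+1$.
\end{lemma}

\begin{proof}
Let $u$ fix $h$. From \eqref{eq:model} we get
\[
\lw gc-c=\lw us-s+\tfrac16\iota_vh,\qquad (\lw g\alpha-\alpha)(m)=-\tfrac16(\iota_vh)(m,\cdot),\qquad \beta-\lw g\beta=\tfrac13\iota_vh.
\]
For given $v$, every $A\in\mathcal K$ can be written uniquely as in \eqref{eq:param}. Then $R=B+\iota_vh$ is constant, and $\delta A(m)=-(\frac12B+\frac13\iota_vh)(m,\cdot)$. So \eqref{eq:A} holds if and only if $f$ has the form \eqref{eq:param}. In that case $\delta f=\delta\chi+\frac12B+\frac16\iota_vh$, and \eqref{eq:f} becomes \eqref{eq:chi}.

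The right side of \eqref{eq:chi} is a $\U$-valued 2-cocycle on $\Z^n$. Such a cocycle is a coboundary if and only if it is symmetric. For fixed $u$ this says that $B$ lies in a certain coset of $\Alt^2_\Z$, which for $u=1$ is $\Alt^2_\Z$ itself. Hence countably many pairs $(u,B)$ occur, and for each of them the solutions $\chi$ form a $\hat\T^n$-torsor.

This makes $G_D$ a manifold of dimension $3n$, and $H_D\cong\U\times(\R^n)^*\times\Z^n$. The smooth maps into these manifolds are exactly the smooth maps of Section \ref{sec:TB}. Therefore all structure maps are smooth.
\end{proof}

\begin{proposition}
\label{prop:TDrep}
The inclusion $\TD_h\subseteq\THa_h$ induces an equivalence $\underline{B\TD_h}\cong\underline{B\THa_h}$. In particular, $\TD_h$ represents $\hbg_h$.
\end{proposition}

\begin{proof}
Let $(A,f,g)$ be a smooth family in $\tilde G$. The form $b=dA=R-\frac13\iota_vh$ is constant in $x$. By the Poincar\'e lemma with parameters, $A-\frac12b(x,\cdot)=d\tau$ for a smooth family of functions $\tau$. Then $t(-\tau,0)\cdot(A,f,g)$ lies in $G_D$. This is essential surjectivity on 1-morphisms.

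If $t(\tau,m)\in G_D$, then $d\tau\in\mathcal K$. Closed elements of $\mathcal K$ are constant, so $\tau$ is affine. Thus $t^{-1}(G_D)=H_D$, which is bijectivity on 2-morphisms.
\end{proof}

In particular, up to weak equivalence $\TD_h$ does not depend on the choices made in \eqref{eq:model}.

\subsection{Invariants}

We put $D_h:=\pi_0(\TD_h)=G_D/t(H_D)$, and write $\hat a:=\xi|_{\Z^n}-\chi$.

\begin{proposition}
\label{prop:inv}
We have $\pi_1(\TD_h)=\U$, and $D_h$ is a Lie group of dimension $2n$. It is the quotient of the group of tuples $(u,B,v,\hat a)$, with product
\begin{equation}
\label{eq:law}
\big(uu',\ B+\lw uB',\ v+uv',\ \hat a+\lw u{\hat a}'-\lw uB'(v,\cdot)+\tfrac12h(v,uv',\cdot)\big),
\end{equation}
by the discrete subgroup of the elements $(1,-\iota_mh,m,s(\cdot,m)-s(m,\cdot))$ with $m\in\Z^n$. Its Lie algebra is $\R^n\oplus(\R^n)^*$, with
\[
[(v,\hat v),(w,\hat w)]=(0,h(v,w,\cdot)),\qquad \mathrm{Ad}_\gamma(w,\hat w)=(uw,\ \lw u{\hat w}+\iota_{uw}R).
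\]
The homomorphism $D_h\to\Alt^2\rtimes\bar K$ given by $R$ and $g$ has kernel $\hat\T^n$.
\end{proposition}

\begin{proof}
The kernel of $t$ consists of the pairs $(\tau,0)$ with $\tau$ constant. If $\tau$ has linear part $\zeta$, then multiplication by $t(\tau,0)$ adds $\zeta$ to both $\xi$ and $\chi$. So $(u,B,v,\hat a)$ are coordinates on the quotient by these elements. The element $t(0,m)$ has $R=0$, $\xi=0$ and $\chi=s(m,\cdot)-s(\cdot,m)$, which gives the stated subgroup.

By \eqref{eq:param}, a product has $B''=B+\lw uB'$ and
\begin{align*}
\xi''&=\xi+\lw u\xi'-(\tfrac12\lw uB'+\tfrac13\iota_{uv'}h)(v,\cdot),\\
\chi''&=\chi+\lw u\chi'+(\tfrac12\lw uB'+\tfrac16\iota_{uv'}h)(v,\cdot).
\end{align*}
Subtracting gives \eqref{eq:law}. Conjugating $(1,0,w,\hat w)$ with this product gives the formula for $\mathrm{Ad}$, and differentiating gives the bracket. Finally, an element of the last kernel has a unique representative with $g=1$. It has $B=R=0$, so $\hat a$ is a character.
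\end{proof}

So $D_h$ acts on its Lie algebra by changes of basis and $B$-field transformations, and preserves the split quadratic form $\hat w(w)$.

\begin{remark}
Let $M=1$. For $B\in\Alt^2_\Z$ let $L_B(x,y)=\sum_{i>j}B_{ij}x_iy_j$, so that $B(x,y)=L_B(x,y)-L_B(y,x)$. The elements with $v=0$ and $\hat a(l)=\frac12L_B(l,l)$ form a discrete subgroup $\Sigma\cong\so(n,\Z)$ of $D_h$. The stabilizer of $0\in\T^n$ in $D_h$ is $\hat\T^n\times\Sigma$. Hence $D_h/\Sigma$ is a principal $\hat\T^n$-bundle over $\T^n$, homogeneous under the nilpotent identity component of $D_h$. It is a doubled twisted torus in the sense of \cite{HR,DPST}. Every $\TD_h$-bundle has an associated bundle of these nilmanifolds, which takes the place of the correspondence space.
\end{remark}

The following comparison is proved in Appendix \ref{app}.

\begin{proposition}
\label{prop:compare}
Let $M=1$ and $h=0$. There is a weak equivalence $\Phi:\TDhalf\to\THa_0$. It sends an object with matrix $B$ to one with curvature $-B$, and it carries the left leg of \cite{NW} to the 2-functor that forgets the connections. Hence $\TD_0$ and $\TDhalf$ represent equivalent 2-stacks over $\tbg_0$.
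\end{proposition}

\section{Doubled T-duality}
\label{sec:main}

\subsection{Doubled correspondences and their left legs}

Choose one $h$ in every $M$-orbit of $\Alt^3_\Z$.

\begin{definition}
The 2-stack $\dcorr$ of \emph{doubled T-duality correspondences} is the coproduct of the 2-stacks $\underline{B\TD_h}^+$. The \emph{left leg} $L:\dcorr\to\tbg$ is induced by the strict homomorphisms
\[
\ell:\TD_h\to\TB_h,\qquad (A,f,g)\mapsto(f,g),\qquad(\tau,m)\mapsto(\tau,m).
\]
\end{definition}

\begin{remark}
Over a connected manifold, a doubled correspondence is given by a type $h$ and by smooth maps $\gamma_{ij}$ to $G_D$ and $\eta_{ijk}=(\tau_{ijk},m_{ijk})$ to $H_D$, defined on the overlaps of an open cover, with
\[
t(\eta_{ijk})\gamma_{jk}\gamma_{ij}=\gamma_{ik},\qquad \eta_{ikl}\cdot(\gamma_{kl}\triangleright\eta_{ijk})=\eta_{ijl}\cdot\eta_{jkl}.
\]
For $M=1$ the first equation contains $B_{ik}=B_{jk}+B_{ij}-\iota_{m_{ijk}}h$. In contrast to \cite{NW}, the matrices $B_{ij}$ need not form a cocycle. They trivialize the contraction of $h$ with the Chern class of the torus bundle.
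\end{remark}

\begin{theorem}
\label{th:main}
Let $\X$ be a smooth manifold or, more generally, a proper Lie groupoid.
\begin{enumerate}[(a)]
\item Every T-background over $\X$ is isomorphic to the left leg of a doubled T-duality correspondence.
\item Every 1-morphism $\mathcal B:L(\mathcal C)\to L(\mathcal C')$ has a lift, that is, a 1-morphism $\tilde{\mathcal B}:\mathcal C\to\mathcal C'$ together with a 2-morphism $L(\tilde{\mathcal B})\Rightarrow\mathcal B$. The isomorphism classes of lifts form an affine space over the $\X$-invariant closed vertical 1-forms.
\item $L$ is injective on 2-morphisms.
\end{enumerate}
Consequently, $L$ is a bijection on isomorphism classes. In particular,
\[
\ell_*:\HH^1(X,\TD_h)\to\HH^1(X,\TB_h)
\]
is a bijection for every manifold $X$ and every $h\in\HH^3(\T^n,\Z)$.
\end{theorem}

By Proposition \ref{prop:compare}, the last statement for $h=0$ and $M=1$ is the main theorem of \cite[\S4.2]{NW}.

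\subsection{Proof of the main result}

By Propositions \ref{prop:rep} and \ref{prop:TDrep}, we may identify $L$ with the forgetful 2-functor $\hbg(\X)\to\tbg(\X)$. Then (c) is clear. For a manifold, (a) and (b) are Lemma \ref{lem:harm}. For a groupoid, the connections also have to be made compatible with the descent data.

\paragraph{Step 1: Averaging.}
A T-background over $\X$ has an underlying torus bundle $E\to X_0$ on which $\X$ acts. Let $C^p$ be the space of smooth families $\omega(\phi_1,\dots,\phi_p)$ of closed 1-forms on $E_{\tgt\phi_1}$, indexed by $X_p$. It carries the differential
\begin{align*}
\partial\omega(\phi_1,\dots,\phi_{p+1})={}&\lw{\phi_1}\omega(\phi_2,\dots,\phi_{p+1})+\sum_{i=1}^p(-1)^i\omega(\dots,\phi_i\phi_{i+1},\dots)\\
&+(-1)^{p+1}\omega(\phi_1,\dots,\phi_p).
\end{align*}
For $p=0$ this means $\partial\nu(\phi)=\lw\phi\nu(\src\phi)-\nu(\tgt\phi)$.

This complex is exact in positive degrees, by the usual averaging argument \cite[\S2.1]{Cr}. A proper Lie groupoid has a smooth left-invariant family of densities $\lambda^x$ of total mass one on the fibres $\tgt^{-1}(x)$, such that $\tgt$ is proper on its support. It is the product of a Haar system and a cut-off function. For a cocycle $\omega\in C^p$ with $p\geq1$, put
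\[
\nu(\phi_1,\dots,\phi_{p-1})=(-1)^p\int\omega(\phi_1,\dots,\phi_{p-1},\phi)\,d\lambda^{\src\phi_{p-1}}(\phi).
\]
For $p=1$ this is read as $\nu(x)=-\int\omega\,d\lambda^x$. Differentiation under the integral shows that $\nu$ is a smooth family of closed forms. Integrating $\partial\omega=0$ over the last argument gives $\partial\nu=\omega$.

\paragraph{Step 2: Existence.}
Let $(P,\mathcal A,\mu)$ be a T-background over $\X$. By Lemma \ref{lem:harm}(a) and (b), we can choose harmonic connections on $P$ over $X_0$ and on $\mathcal A$ over $X_1$. By Lemma \ref{lem:harm}(c), the defect $\omega$ of $\mu$ lies in $C^2$. Defects are additive, so the associativity of $\mu$ gives
\[
\omega(\phi_1\phi_2,\phi_3)+\omega(\phi_1,\phi_2)=\omega(\phi_1,\phi_2\phi_3)+\lw{\phi_1}\omega(\phi_2,\phi_3).
\]
Thus $\partial\omega=0$, and Step 1 provides $\nu\in C^1$ with $\partial\nu=\omega$. We add $\nu$ to the connection on $\mathcal A$. It remains harmonic, and the defect of $\mu$ changes by
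\[
\nu(\phi_1\phi_2)-\nu(\phi_1)-\lw{\phi_1}\nu(\phi_2)=-\omega(\phi_1,\phi_2).
\]
Now $\mu$ is parallel, and we have an object of $\hbg(\X)$. This proves (a).

\paragraph{Step 3: Lifting of 1-morphisms.}
Let $(\mathcal B,\epsilon)$ be a 1-morphism between the underlying T-backgrounds of two objects of $\hbg(\X)$. Connections can be transported along 2-morphisms. So the isomorphism classes of lifts correspond to the harmonic connections on $\mathcal B$ for which $\epsilon$ is parallel.

Choose any harmonic connection on $\mathcal B$, and let $\omega\in C^1$ be the defect of $\epsilon$. The compatibility condition says that $\epsilon_{\phi_1\phi_2}$ agrees with the composite of $\epsilon_{\phi_1}$ and $\epsilon_{\phi_2}$ up to $\mu$ and $\mu'$, which are parallel. Hence
\[
\omega(\phi_1\phi_2)=\omega(\phi_1)+\lw{\phi_1}\omega(\phi_2),
\]
that is, $\partial\omega=0$. The other harmonic connections arise by adding some $\nu\in C^0$, and this replaces $\omega$ by $\omega-\partial\nu$. So the lifts are the solutions of $\partial\nu=\omega$. By Step 1 they exist, and they form an affine space over $\ker(\partial:C^0\to C^1)$. This proves (b).

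Finally, $L$ is surjective on isomorphism classes by (a) and injective by (b). \qed

\subsection{Remarks about doubled T-duality}

\subsubsection{Polarizations and right legs}

Let $M=1$, and let $\mathcal C$ be a doubled correspondence of type $h$ over a manifold $X$, with left leg $(E,\G)$. For a subtorus $S\subseteq\T^n$ of dimension $k$, we can regard $(E,\G)$ as a T-background over $E/S$ with fibre $S\cong\T^k$.

We write $h(S,S,\cdot)=0$ if $h$ vanishes whenever two arguments are tangent to $S$. In this case $R|_S=B|_S$ defines a homomorphism $D_h\to\so(k,\Z)$. So $\mathcal C$ has an associated principal $\so(k,\Z)$-bundle over $X$, and we call a section of it an \emph{$S$-polarization}.

\begin{proposition}
\label{prop:pol}
\leavevmode
\begin{enumerate}[(a)]
\item If $h|_S=0$, then $\mathcal C$ determines a half-geometric T-duality correspondence $\mathcal C_S$ over $E/S$ with left leg $(E,\G)$.
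\item The T-background $(E,\G)$ over $E/S$ has a T-dual in the sense of \cite{BRS} if and only if $h(S,S,\cdot)=0$ and $\mathcal C$ has an $S$-polarization. Every $S$-polarization determines such a T-dual.
\end{enumerate}
\end{proposition}

\begin{proof}
Restricting the harmonic connection of $\mathcal C$ to the $S$-orbits gives a harmonic T-background over $E/S$ of type $h|_S$. So (a) follows from Proposition \ref{prop:compare}.

For (b) we may assume $h|_S=0$, since this is necessary on both sides. A half-geometric correspondence has an underlying $\so(k,\Z)$-bundle. A section of it determines an ordinary T-duality correspondence with the same left leg, and ordinary correspondences have trivial bundle \cite[\S4.4.1]{NW}. By the uniqueness in Theorem \ref{th:main}, a T-dual therefore exists if and only if the bundle $Z\to E/S$ of $\mathcal C_S$ has a section.

By Proposition \ref{prop:compare}, up to sign the fibre $Z_O$ over an orbit $O$ is the set of curvatures of harmonic 1-morphisms from the trivial background on $S$ to $(O,\G|_O)$. Consider the model fibre $(\T^n,\G_h)$. An element of $G_D$ restricts to harmonic 1-morphisms between orbits, so
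\[
Z_{x+v+S}=Z_{x+S}+(B+\iota_vh)|_S.
\]
Taking $B=0$ shows that the monodromy of $Z$ along $\T^n/S$ is $m\mapsto(\iota_mh)|_S$. Thus a section can exist only if $h(S,S,\cdot)=0$.

In that case all the sets $Z_{x+S}$ coincide, and $D_h$ acts on them by adding $R|_S$. So $Z$ is the pullback of the associated bundle on $X$. The fibres of $E/S\to X$ are connected, so the sections of $Z$ are the $S$-polarizations.
\end{proof}

\begin{example}
Let $X$ be a point, $n=3$ and $h=dx_1\wedge dx_2\wedge dx_3$. There is one doubled correspondence $\mathcal C$ of this type up to isomorphism. For a circle $S$ it has a polarization, and the right leg is the Heisenberg nilmanifold. For a 2-torus $S$, the bundle $Z$ is $\R\to S^1$, and $\mathcal C_S$ is the half-geometric example of \cite[\S4.2]{NW}. For $S=\T^3$ there is no half-geometric correspondence, and only $\mathcal C$ itself remains. These three cases match the dual frames with $f$-, $Q$- and $R$-flux.
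\end{example}

\subsubsection{Optimality of the 2-group}

Let $\Gamma$ be a finite-dimensional Lie 2-group. As is usual, we assume that it is smoothly separable: $\pi_0\Gamma$ is a Lie group onto which the objects submerse. Let $L':\underline{B\Gamma}^+\to\tbg_h$ be any morphism of 2-stacks. We may assume that it sends the trivial object to $(X\times\T^n,\G_h)$. Its effect on automorphisms of the torus bundle gives a Lie group homomorphism $q:\pi_0\Gamma\to\bar K$.

\begin{proposition}
\label{prop:min}
\leavevmode
\begin{enumerate}[(a)]
\item If the identity component of $\pi_0\Gamma$ is compact and $q$ maps it onto $\T^n$, then $h=0$.
\item If $\pi_1\Gamma$ is connected and, over every manifold, all 1-morphisms between left legs lift along $L'$, then $\dim\pi_0\Gamma\geq2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every smooth loop in $\pi_0\Gamma$ comes from an automorphism of the trivial object over $S^1$. Indeed, we can lift it to objects on an open cover without triple overlaps, and connect the lifts by morphisms.

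(a) By compactness, the image of $q$ on fundamental groups has finite index in $\Z^n$. Let $m$ lie in this image. Then $(S^1\times\T^n,\G_h)$ has an automorphism whose bundle map $\psi$ is homotopic to $(r,x)\mapsto(r,x+rm)$. It preserves the Dixmier-Douady class, whereas $\psi^*h=h+dr\wedge\iota_mh$. So $\iota_mh=0$ on a subgroup of finite index, and $h=0$.

(b) Over $X=\R^n$, the tautological translation is covered by an automorphism of $\G_h$, since $X$ is contractible. Lifting it shows that $\R^n\to\T^n$ factors smoothly through $q$. So $q$ is a submersion, and $N=\ker q$ has dimension $\dim\pi_0\Gamma-n$.

Let $X$ be $S^1$ or $S^1\times\R$. Since $\pi_1\Gamma$ is a connected abelian Lie group, the sheaf of smooth $\pi_1\Gamma$-valued functions on $X$ has no cohomology in positive degrees. Hence the isomorphism classes of automorphisms of the trivial object over $X$ are exactly the smooth maps $X\to\pi_0\Gamma$.

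A loop in $N$ thus determines an automorphism of the gerbe on $S^1\times\T^n$, that is, a line bundle up to isomorphism. Take the component of its Chern class in $\HH^1(S^1,\Z)\otimes\HH^1(\T^n,\Z)=\Z^n$. This invariant of the loop is additive under pointwise products, invariant under homotopy, and zero on constant loops. By the lifting assumption it takes all values. So the fundamental group of $N$ surjects onto $\Z^n$. Its rank is at most $\dim N$, which gives $\dim N\geq n$.
\end{proof}

Part (a) applies whenever $\pi_0\Gamma$ is an extension of a discrete group by a doubled torus $\T^{2n}$ that projects onto the torus of the left leg. So no enlargement of $\so(n,\Z)$ to a bigger discrete duality group reaches beyond $F_1$. Part (b) shows that $\dim D_h$ is minimal. We do not claim that these properties characterize $\TD_h$.

\subsubsection{Necessity of properness}

\begin{proposition}
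\label{prop:nonproper}
Let $M=1$, $h=0$ and $n\geq1$. The left leg is not injective on isomorphism classes over $*/\!\!/\Z$, and not surjective over $*/\!\!/\Z^2$.
\end{proposition}

\begin{proof}
A character $\chi\in\hat\T^n$ defines the correspondence over $*/\!\!/\Z$ with $\mathcal A_p=(0,p\chi,1)$ and $\mu=\id$. The subgroup $\hat\T^n\subseteq D_0$ is central by \eqref{eq:law}, so these correspondences are pairwise non-isomorphic. If $\zeta\in(\R^n)^*$ lifts $\chi$, then $(p\chi,1)=t(p\zeta,0)$ in $\TB_0$. Hence all their left legs are trivial.

Over $*/\!\!/\Z^2$, take the trivial gerbe on $\T^n$ with $\mathcal A_p=\id$, and let $\mu_{p,p'}$ be the function $p_1p'_2x_1$. Suppose that there is an isomorphism $(\mathcal B,\epsilon)$ to a left leg. Give our gerbe the trivial connection, and choose a harmonic connection on $\mathcal B$. By Lemma \ref{lem:harm}, each $\mathcal A_p$ then has a harmonic connection $\nu_p$ for which $\epsilon_p$ is parallel. Additivity of defects forces $\mu$ to be parallel, so
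\[
\nu_{p+p'}-\nu_p-\nu_{p'}=p_1p'_2\,dx_1.
\]
The left side is symmetric in $p$ and $p'$, and the right side is not.
\end{proof}

\appendix

\section{Comparison with the half-geometric 2-group}
\label{app}

Here we prove Proposition \ref{prop:compare}. We have $M=1$ and $h=0$, so that $c$, $\alpha$ and $\beta$ vanish. We identify $\R^n$ with its dual, and abbreviate $L_i=L_{B_i}$.

Unwinding \cite[\S4.1, \S A.4]{NW}, the objects of $\TDhalf$ are triples $g=(a,\hat a,B)$ with $a,\hat a\in\R^n$ and $B\in\so(n,\Z)$. A morphism $(a,\hat a,B)\to(a+m,\hat a+\hat m,B)$ is a triple $\gamma=(m,\hat m,z)\in\Z^n\times\Z^n\times\U$, and composition is addition. The product is
\begin{align*}
g_2g_1&=(a_1+a_2,\ \hat a_1+\hat a_2+B_2a_1,\ B_1+B_2),\\
\gamma_2\gamma_1&=(m_1+m_2,\ \hat m_1+\hat m_2+B_2m_1,\ z_1+z_2-\hat a_2m_1-L_2(m_1,a_1)).
\end{align*}
The associator $\lambda:(g_3g_2)g_1\to g_3(g_2g_1)$ is $(0,0,-L_3(a_2,a_1))$.

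We define $\Phi(g)=(A,f,a)$ by
\[
A=\hat a-L_B(x-a,\cdot),\qquad f(l)=-L_B(l,x-a).
\]
Then $\delta f$ is integral, $df+\delta A=0$ and $R=-B$. So $\Phi(g)\in\tilde G$. On morphisms we put
\[
\Phi(\gamma)=(z+\hat m(x-a),\,m)\in H.
\]
This has the right source and target, and it respects composition. The multiplicator $\mu(g_2,g_1):\Phi(g_2)\Phi(g_1)\to\Phi(g_2g_1)$ is
\[
\mu(g_2,g_1)=\big(L_2(x-a_1-a_2,a_1)-\hat a_2a_1,\ 0\big).
\]
Its target is correct because $L_2(\cdot,a_1)-L_2(a_1,\cdot)=B_2a_1$.

For naturality, let $\gamma_i:g_i\to g_i'$, and put $y=x-a_1-a_2-m_1-m_2$. Both $\Phi(\gamma_2\gamma_1)\circ\mu(g_2,g_1)$ and $\mu(g_2',g_1')\circ(\Phi(\gamma_2)\Phi(\gamma_1))$ have translation part $m_1+m_2$ and function
\[
z_1+z_2+(\hat m_1+\hat m_2+B_2m_1)y+L_2(y-m_1,a_1)-\hat a_2(a_1+m_1).
\]
For coherence, put $y=x-a_1-a_2-a_3$. Both $\Phi(\lambda)\circ\mu(g_3g_2,g_1)\circ(\mu(g_3,g_2)\cdot\id)$ and $\mu(g_3,g_2g_1)\circ(\id\cdot\mu(g_2,g_1))$ are given by the function
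\[
(L_2+L_3)(y,a_1)+L_3(y,a_2)-\hat a_3(a_1+a_2)-\hat a_2a_1.
\]
So $\Phi$ is a smooth monoidal functor.

It is fully faithful, also in smooth families. Indeed, a morphism $(\tau,m):\Phi(g)\to\Phi(g')$ amounts to the conditions $B'=B$, $a'=a+m$, $d\tau=\hat a'-\hat a$ and $\delta\tau=0$. These say that $\tau$ is affine with integral slope $\hat m=\hat a'-\hat a$.

It is also locally essentially surjective. By Proposition \ref{prop:TDrep} and Lemma \ref{lem:param}, a smooth family in $\tilde G$ has integral, locally constant curvature $-B$. If its translation part is $a$, then multiplying by $\Phi(a,0,B)^{-1}$ gives a family with $g=1$ and $R=0$. This is isomorphic to a family $(0,\chi,1)$ with $\chi\in\hat\T^n$. Locally we can choose a smooth lift $\hat a$ of $-\chi$, and then $(0,\chi,1)$ is isomorphic to $\Phi(0,\hat a,0)$. Hence $\Phi$ is a weak equivalence.

It remains to compare the left legs. The left leg of \cite[\S4.2]{NW} sends $g$ to $(a,B)$ and $\gamma$ to $(z+\hat m(x-a),m)$. In the direction used here, its multiplicator is $-\hat a_2a_1$. The 2-functor of \cite[\S2.3]{NW} then sends $(a,B)$ to the translation by $a$ together with the Poincar\'e bundle of $B$. In the trivialization over $\R^n$ given in \cite[Appendix B]{NW}, this bundle has transition function $L_B(m,x)$, and the compositor is given by $L_2(x-a_1-a_2,a_1)$. Together these are the formulas for $\Phi$ and $\mu$ with $A$ omitted. \qed

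\begin{thebibliography}{DPST}
\small

\bibitem[Ba]{Ba} D. Baraglia, \emph{Topological T-duality for torus bundles with monodromy}, arXiv:1201.1731.

\bibitem[BB1]{BB1} O. Ben-Bassat, \emph{Gerbes and the holomorphic Brauer group of complex tori}, arXiv:0811.2746.

\bibitem[BB2]{BB2} O. Ben-Bassat, \emph{Equivariant gerbes on complex tori}, arXiv:1102.2312.

\bibitem[BeHM]{BeHM} D. Belov, C. Hull and R. Minasian, \emph{T-duality, gerbes and loop spaces}, arXiv:0710.5151.

\bibitem[BHM]{BHM} P. Bouwknegt, K. Hannabuss and V. Mathai, \emph{Nonassociative tori and applications to T-duality}, Commun. Math. Phys. 264 (2006).

\bibitem[BMS]{BMS} S. Bunk, L. M\"uller and R. Szabo, \emph{Smooth 2-group extensions and symmetries of bundle gerbes}, arXiv:2004.13395.

\bibitem[BN]{BN} U. Bunke and T. Nikolaus, \emph{T-duality via gerby geometry and reductions}, arXiv:1305.6050.

\bibitem[BRS]{BRS} U. Bunke, P. Rumpf and T. Schick, \emph{The topology of T-duality for $T^n$-bundles}, Rev. Math. Phys. 18 (2006).

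\bibitem[BX]{BX} K. Behrend and P. Xu, \emph{Differentiable stacks and gerbes}, J. Symplectic Geom. 9 (2011).

\bibitem[Cr]{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, Van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003).

\bibitem[DPST]{DPST} G. Dall'Agata, N. Prezas, H. Samtleben and M. Trigiante, \emph{Gauged supergravities from twisted doubled tori and non-geometric string backgrounds}, arXiv:0712.1026.

\bibitem[HR]{HR} C. Hull and R. Reid-Edwards, \emph{Gauge symmetry, T-duality and doubled geometry}, arXiv:0711.4818.

\bibitem[KS]{KS} H. Kim and C. Saemann, \emph{Non-geometric T-duality as higher groupoid bundles with connections}, arXiv:2204.01783.

\bibitem[MR]{MR} V. Mathai and J. Rosenberg, \emph{T-duality for torus bundles with H-fluxes via noncommutative topology}, Commun. Math. Phys. 253 (2005).

\bibitem[NS]{NS} T. Nikolaus and C. Schweigert, \emph{Equivariance in higher geometry}, Adv. Math. 226 (2011).

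\bibitem[NW]{NW} T. Nikolaus and K. Waldorf, \emph{Higher geometry for non-geometric T-duals}, Commun. Math. Phys. 374 (2020), arXiv:1804.00677.

\bibitem[NW13]{NW13} T. Nikolaus and K. Waldorf, \emph{Four equivalent versions of non-abelian gerbes}, Pacific J. Math. 264 (2013).

\bibitem[Te]{Te} R. Tellez-Dominguez, \emph{Weak Lie 3-groups, 2-gerbes over torus fibrations of type $F_1$, and T-duality}, arXiv:2609.04934.

\bibitem[Wa1]{Wa1} K. Waldorf, \emph{Categorical symmetries of T-duality}, arXiv:2202.09187.

\bibitem[Wa2]{Wa2} K. Waldorf, \emph{Geometric T-duality: Buscher rules in general topology}, arXiv:2207.11799.

\end{thebibliography}

\end{document}
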